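\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof: }}
\newcommand{\remark}{{\bf Remark: }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Bun}{{\rm Bun}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\kb}{\overline{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent0pt
\title{\bf Rational points of moduli spaces of principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed formula is given for the number of rational points of the moduli space of semistable principal $G$-bundles on a curve over a finite field. It holds for all connected reductive groups $G$, all degrees and all characteristics, and concerns the singular coarse moduli space rather than the stack. It also determines the Hodge--Deligne polynomials and the Euler characteristics of the corresponding complex varieties.
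\end{abstract}

\section{Introduction}

In \cite{HN}, G. Harder and M. S. Narasimhan count the rational points of the moduli spaces of vector bundles of coprime rank and degree on a curve over a finite field. Their recursion extends to principal bundles under any reductive group $G$ \cite{AB,Be1}, and it is solved in closed form in \cite{LR}, and for Hodge numbers in \cite{LS}. What these formulas describe, however, is the stack of semistable bundles. They pass to the moduli space when all semistable bundles are stable, and in genus at least two this only happens for groups of type $A$ \cite{Ra1}.\\[1ex]
For vector bundles of arbitrary rank and degree, the stable ones are counted in \cite{Mo} (see also \cite{GM}), and the remaining points of the moduli space are direct sums of these. For general $G$, the intersection cohomology of the moduli space is determined in \cite{BDIKP}. To our knowledge, no formula was available for the number of points of this space, or for its Hodge--Deligne polynomial. The difficulty is that its points have many different reductive automorphism groups, which all enter the count of the stack with different weights.\\[1ex]
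We solve this counting problem for all reductive groups. Theorem \ref{main} expresses the number of points as an explicit finite sum of products of values of the zeta function of the curve. The sum is indexed by Levi subgroups and elements of the Weyl group, and no classification of automorphism groups is needed. Corollary \ref{hodge} gives the Hodge--Deligne polynomial. The cohomology need not be pure, and we do not determine individual Betti numbers.\\[1ex]
The proof starts in section \ref{buildings} with an alternating sum over the parabolic reductions of non-negative degree of a single bundle. We show that it vanishes unless the bundle is polystable, and that it is then, up to sign, the dimension of the Steinberg representation of the connected automorphism group. This takes the place of the Hall algebra inversion used for quivers in \cite{Re} and for vector bundles in \cite{Mo}. The argument uses convexity in buildings, following ideas of \cite{Be2,CLT,Se}. In section \ref{masses} we sum this identity over all bundles. In section \ref{levi} we remove the Steinberg weights by counting bundles together with a maximal torus of automorphisms; similar stratifications by Levi subgroups are used for character varieties in \cite{GZ}. Section \ref{examples} treats isogenies, Euler characteristics and groups of small rank.

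\section{Statement of the result}\label{statement}

Let $k={\bf F}_q$ be a finite field of characteristic $p$, and let $X$ be a smooth projective geometrically connected curve of genus $g$ over $k$. We denote by $h(t)$ the numerator of its zeta function, and set
$$z(t)=\frac{h(t)}{(1-t)(1-qt)},\qquad y(t)=\frac{h(t)}{1-qt}.$$
Let $G$ be a connected reductive group over $k$, with a maximal torus $T$ and a Borel subgroup containing it, both defined over $k$. Let $\Lambda$ be the cocharacter lattice of $T_{\kb}$, and $\fa=\Lambda\otimes{\bf Q}$. We write $\Phi\supset\Phi^+\supset\Delta$ for the roots, positive roots and simple roots, $W$ for the Weyl group, and $\tau$ for the automorphism of finite order by which Frobenius acts on $\Lambda$. Thus $\tau=1$ if $G$ is split.\\[1ex]
By a Levi subgroup we mean a Levi factor $L\supset T$ of a parabolic subgroup of $G_{\kb}$. It has roots $\Phi_L$, positive roots $\Phi_L^+=\Phi_L\cap\Phi^+$ with basis $\Delta_L$, Weyl group $W_L$ and fundamental weights $\varpi^L_\alpha\in{\bf Q}\Phi_L$ for $\alpha\in\Delta_L$; we abbreviate $\varpi_\alpha=\varpi_\alpha^G$. Degrees of $L$-bundles lie in $\pi_1(L)=\Lambda/{\bf Z}\Phi_L^\vee$. We identify $\pi_1(L)\otimes{\bf Q}$ with the common kernel $\fa_L\subset\fa$ of the roots of $L$.\\[1ex]
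Fix $d\in\pi_1(G)^\tau$. A Levi subgroup $L$ is called admissible if $d$ lifts to an element $d_L\in\pi_1(L)$ whose image in $\fa_L$ lies in $\fa_G$. This lift is unique, since the kernel of $\pi_1(L)\rightarrow\pi_1(G)$ is torsion free. Let $\mathcal{L}_d$ be the set of pairs $(L,w)$ with $L$ admissible, $w\in W\tau$ and $wL=L$.

\begin{definition}\label{defs} Let $L$ be a Levi subgroup, and let $w\in W\tau$ satisfy $wL=L$.
\begin{enumerate}
\item Let $J$ be the ideal of elements of positive degree in ${\bf Q}[\fa]^{W_L}$, and let $\mathcal{E}_i(L,w)$ be the multiset of eigenvalues of $w$ on the degree $i$ part of $J/J^2$. Define
$$m(L,w)=\prod_{\varepsilon\in\mathcal{E}_1(L,w)}y(\varepsilon)\cdot\prod_{i\geq 2}\;\prod_{\varepsilon\in\mathcal{E}_i(L,w)}z(\varepsilon q^{i-1}).$$
\item Suppose that $L$ is admissible, and let $\sigma$ be the element of $wW_L$ preserving $\Delta_L$. For a $\sigma$-stable subset $I\subset\Delta_L$, let $L_I$ be the Levi subgroup with basis $I$, and $\Psi_I=\Phi_L^+\setminus\Phi_{L_I}$. For a $\sigma$-orbit $a\subset\Delta_L\setminus I$, set
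$$c_{I,a}=\sum_{\alpha\in a}\sum_{\beta\in\Psi_I}\langle\beta,\alpha^\vee\rangle>0,$$
and let $x_a\in(0,1]$ be congruent to $-\langle\varpi^L_\alpha,d_L\rangle$ modulo ${\bf Z}$, for $\alpha\in a$. Define
$$A(L,w)=\sum_Iq^{(g-1)|\Psi_I|}\,m(L_I,\sigma)\prod_a\frac{q^{c_{I,a}x_a}}{q^{c_{I,a}}-1}.$$
\item Let $\mu_w$ be the M\"obius function of the set of $w$-stable Levi subgroups, ordered by inclusion. Define
$$f(L,w)=\sum_{L'\supset L,\;wL'=L'}\mu_w(L,L')\det(1-qw\,|\,\fa_{L'}).$$
\end{enumerate}
\end{definition}

These three expressions, as well as $\mu_w(L,G)$, depend on $w$ only through the coset $wW_L$.\\[1ex]
The stack of semistable $G$-bundles of degree $d$ has an adequate moduli space $M_G^d$ in the sense of \cite{Al}. It is constructed in \cite{Ra2} in characteristic zero and in \cite{GLSS} in general (see also \cite{WZ}). Its geometric points correspond to the closed points of the stack over $\kb$, the polystable bundles. Let $M_G^{d,st}\subset M_G^d$ be the stable locus.

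\begin{theorem}\label{main} For all $X$, $G$ and $d$ as above, we have
$$|M_G^d(k)|=\frac{1}{|W|}\sum_{(L,w)\in\mathcal{L}_d}f(L,w)\,A(L,w).$$
The contribution of the stable locus is
$$|M_G^{d,st}(k)|=\frac{\det(1-q\tau\,|\,\fa_G)}{|W|}\sum_{(L,w)\in\mathcal{L}_d}\mu_w(L,G)\,A(L,w).$$
\end{theorem}

The Hodge--Deligne polynomial of a complex variety $Y$ is
$$e(Y)=\sum_{i,a,b}(-1)^ih^{a,b}(H^i_c(Y))u^av^b.$$

\begin{corollary}\label{hodge} For a smooth projective complex curve of genus $g$ and a connected complex reductive group $G$, the polynomials $e(M_G^d)$ and $e(M_G^{d,st})$ are given by the formulas of Theorem \ref{main} with $\tau=1$, $q=uv$ and $h(t)=(1-ut)^g(1-vt)^g$.
\end{corollary}

\section{Parabolic reductions and buildings}\label{buildings}

The aim of this section is Proposition \ref{alt}, which singles out the polystable bundles by a signed count of reductions. Sections \ref{degree} and \ref{poly} apply both over $k$ and over $\kb$.

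\subsection{The degree function}\label{degree}

For $I\subset\Delta$, let $P_I$ be the standard parabolic subgroup with Levi factor $L_I$. The degree of a $P_I$-bundle is the degree $\nu\in\pi_1(L_I)$ of the associated $L_I$-bundle. A $G$-bundle is semistable (resp. stable) if over $\kb$ the degree of every reduction to any $P_I$ satisfies $\langle\varpi_\alpha,\nu\rangle\leq 0$ (resp. $<0$) for all $\alpha\in\Delta\setminus I$.\\[1ex]
The vector building $\cB(H)$ of a connected reductive group $H$ over a field is the union of the apartments $X_*(S)\otimes{\bf R}$, for $S$ a maximal split torus. Here a real cocharacter $\lambda$ is identified with its conjugates under the rational points of its parabolic subgroup $P(\lambda)$ (see \cite{CLT,Se}). Each apartment embeds into $\cB(H)$, and any two points lie in a common apartment. The building is the set of Galois invariant points of the building over any Galois extension.\\[1ex]
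Let $E$ be a $G$-bundle, with automorphism group scheme $\cG\rightarrow X$ and adjoint bundle $V$. Let $K$ be the function field of $X$, and $\cB(E)=\cB(\cG_K)$. Parabolic reductions extend uniquely from the generic point to $X$. Therefore a point $\lambda\in\cB(E)$ consists of a reduction of $E$ to some $P_I$, together with a vector $\bar\lambda\in\fa_{L_I}\otimes{\bf R}$ on which all $\alpha\in\Delta\setminus I$ are positive. Over $k$, both $I$ and $\bar\lambda$ have to be $\tau$-invariant. We call $\lambda$ integral if it is represented by a cocharacter of $\cG_K$, and split if it is represented by a cocharacter of the algebraic group $\Aut(E)$.

\begin{definition} For $\lambda\in\cB(E)$ and $t\in{\bf R}$, let $V^{\geq t}\subset V$ be the subbundle whose generic fibre is the sum of the $\lambda$-weight spaces of weight at least $t$. Define
$$\delta_E(\lambda)=\int_{\bf R}\deg V^{\geq t}\,dt.$$
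\end{definition}

The integrand has compact support because $\deg V=0$. Consider the form $B(\lambda,\nu)=\sum_{\beta\in\Phi}\langle\beta,\lambda\rangle\langle\beta,\nu\rangle$ on $\fa\otimes{\bf R}$. By $W$-invariance, $B(\lambda,\alpha^\vee)=b_\alpha\langle\alpha,\lambda\rangle$ for all roots $\alpha$, with constants $b_\alpha>0$. Summing the degrees of the graded pieces of $V$, we find
\begin{equation}\label{deltaformula}
\delta_E(\lambda)=B(\bar\lambda,\nu)=\sum_{\alpha\in\Delta\setminus I}b_\alpha\langle\alpha,\bar\lambda\rangle\langle\varpi_\alpha,\nu\rangle,
\end{equation}
where $\nu$ is the degree of the reduction. In particular, $\delta_E$ is linear on each cone of $\cB(E)$ and invariant under adding central cocharacters, and $\delta_E\leq 0$ if $E$ is semistable. If $E$ is not semistable, it has a unique canonical reduction over $\kb$ \cite{Be2}. This provides an integral point of $\cB(E)$ which is fixed by $\Aut(E)(\kb)$ and at which $\delta_E$ is positive.

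\begin{lemma}\label{concave} The function $\delta_E$ is concave on each apartment. A cocharacter $\lambda$ of $\cG_K$ satisfies $\delta_E(\lambda)+\delta_E(-\lambda)\leq 0$, with equality if and only if it extends to a cocharacter of $\Aut(E)$.
\end{lemma}

\proof Decompose $V_K$ into weight spaces for a maximal split torus. For a set $C$ of weights, let $D(C)$ be the degree of the subbundle generically spanned by the corresponding weight spaces. Saturating a subsheaf does not decrease its degree, so $D(C\cup C')+D(C\cap C')\geq D(C)+D(C')$. On the apartment, $\delta_E$ is a linear map followed by the Lov\'asz extension of the supermodular function $D$. It is thus concave by \cite{Lo}.\\[1ex]
With the obvious notation, we have
$$\delta_E(\lambda)+\delta_E(-\lambda)=\int_{\bf R}(\deg V^{\geq t}+\deg V^{<t})\,dt.$$
The integrand is non-positive, and it vanishes precisely when $V=V^{\geq t}\oplus V^{<t}$. This holds for all $t$ if $\lambda$ extends to $X$. Conversely, suppose that $V=V^{\geq 0}\oplus V^{<0}$, and let $\mathcal{P},\mathcal{P}'\subset\cG$ be the parabolic subgroup schemes extending $P(\lambda),P(-\lambda)$. At each geometric point $x$ of $X$, the orbit of $\mathcal{P}_x$ under the unipotent radical of $\mathcal{P}'_x$ is then open in the flag variety, so the two subgroups are opposite. Hence $\mathcal{P}\cap\mathcal{P}'$ is a reductive group scheme. Its radical is a torus over the normal scheme $X$, and $\lambda$ is a cocharacter of the generic fibre of this torus, so it extends.\qed

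We write $Z_L$ for the reduced connected centre of $L$.

\begin{lemma}\label{induce} Let $L$ be a Levi subgroup, and let $E$ be a $G$-bundle of degree $d$ over $\kb$ induced by an $L$-bundle $E_L$. Then $\cB(E_L)$ is the set of points of $\cB(E)$ fixed by $Z_L(\kb)$. The bundle $E$ is semistable if and only if $L$ is admissible and $E_L$ is semistable of degree $d_L$. In this case, $\delta_E$ and $\delta_{E_L}$ have the same zeros on $\cB(E_L)$.
\end{lemma}

\proof A point $\lambda$ is fixed by $Z_L(\kb)$ if and only if $P(\lambda)$ contains $Z_L$. Equivalently, $\lambda$ lies in the apartment of a torus containing $Z_L$, which proves the first claim.\\[1ex]
Let $\nu_L\in\fa_L$ be the image of the degree of $E_L$. Suppose that $\lambda\in\cB(E_L)$ is given by a reduction of $E_L$ of type $I\subset\Delta_L$ and degree $\nu$. The computation leading to (\ref{deltaformula}) gives
$$\delta_E(\lambda)=B(\bar\lambda,\nu_L)+\sum_{\alpha\in\Delta_L\setminus I}b_\alpha\langle\alpha,\bar\lambda\rangle\langle\varpi^L_\alpha,\nu\rangle.$$
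If $E$ is semistable, the choice $I=\Delta_L$, $\bar\lambda=\nu_L$ shows that $\nu_L\in\fa_G$. If $\nu_L\in\fa_G$, the first term vanishes, and what remains is formula (\ref{deltaformula}) for $E_L$ with other positive constants. In this case, $E_L$ is semistable if and only if $\delta_E\leq 0$ on $\cB(E_L)$, and then the zeros agree. Finally, $\delta_E\leq 0$ on $\cB(E_L)$ forces $E$ to be semistable, since its canonical reduction is fixed by $Z_L(\kb)$.\qed

\subsection{Polystable bundles}\label{poly}

Let $H_E$ be the reduced identity component of the affine group scheme $\Aut(E)$. We translate some facts of geometric invariant theory into the language of $\cB(E)$.

\begin{proposition}\label{git} Let $E$ be a semistable $G$-bundle.
\begin{enumerate}
\item\label{gita} If $E$ is polystable, then $H_E$ is reductive, and the natural map $\cB(H_E)\rightarrow\cB(E)$ is a bijection onto the zero set of $\delta_E$.
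\item\label{gitb} Otherwise, $\delta_E$ has an integral zero which is fixed by $\Aut(E)(\kb)$ and is not split.
\end{enumerate}
\end{proposition}

\proof We use the descriptions of morphisms from $\Theta=[{\bf A}^1/{\bf G}_m]$ to $\Bun_G$ and to quotient stacks given in \cite[Section 1]{He} and \cite{HL}. Integral points $\lambda\in\cB(E)$ correspond to morphisms $\varphi:\Theta\rightarrow\Bun_G$ with an identification $\varphi(1)\simeq E$, and split points correspond to morphisms factoring through $B{\bf G}_m$. The bundle $\varphi(0)$ is induced by the $L_I$-bundle $E'$ associated with the reduction underlying $\lambda$. By (\ref{deltaformula}), we have $\delta_E(\lambda)=0$ if and only if the degree of $E'$ maps to $\fa_G$. In that case $E'$ is semistable, because its reductions lift to reductions of $E$ of the same degree. By Lemma \ref{induce}, the integral zeros of $\delta_E$ thus correspond to the morphisms $\varphi$ with values in the semistable locus.\\[1ex]
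Write the stack of semistable bundles of the given degree as $[Y/\Gamma]$ with $\Gamma={\rm GL}_N$, and let $e$ be a rational point of $Y$ representing $E$. The morphism from $Y$ to the adequate moduli space is affine \cite{Al}. Restricting to an affine neighbourhood in the moduli space, we can assume that $Y$ is affine. Then $E$ is polystable if and only if the orbit of $e$ is closed. The morphisms $\varphi$ above correspond to the cocharacters $\gamma$ of $\Gamma$ for which $\lim_{t\rightarrow 0}\gamma(t)e$ exists, up to conjugation by $P(\gamma)$.\\[1ex]
Suppose that the orbit is not closed. The base field being perfect, \cite{Ke} provides a rational cocharacter $\gamma$ whose limit lies outside the orbit, and such that $P(\gamma)$ contains the stabilizer of $e$. This proves part \ref{gitb}.\\[1ex]
Suppose now that the orbit is closed. Then $H_E$ is reductive by \cite{Ri}. It suffices to prove the remaining claim over $\kb$ and to take Galois invariants. The map is injective, since any two points of $\cB(H_E)$ lie in an apartment, and $\delta_E$ vanishes on its image by Lemma \ref{concave}. By \cite[Theorem 3.3]{BMRT}, a limit $\lim_{t\rightarrow 0}\gamma(t)e$ in the orbit of $e$ is conjugate to $e$ under the unipotent radical of $P(\gamma)$. So every integral zero of $\delta_E$ is split. The zero set is a union of cones of $\cB(E)$. Splitting an integral point in the interior of such a cone reduces $E$ to a Levi subgroup $L$, and the whole cone consists of real cocharacters of $Z_L\subset H_E$. This proves part \ref{gita}.\qed

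\subsection{An alternating sum}

We now work over $k$. For a connected reductive group $H$ over $k$, let $\rk\, H$ be its $k$-rank and $\eta(H)=(-1)^{\rk\, H}$. We denote by $|H(k)|_p$ the largest power of $p$ dividing $|H(k)|$.\\[1ex]
For a $\tau$-stable subset $I\subset\Delta$, let $r(I)$ be the number of $\tau$-orbits in $\Delta\setminus I$. Let $n_I(E)$ be the number of reductions of $E$ to $P_I$ over $k$ whose degree satisfies
\begin{equation}\label{nonneg}
\langle\varpi_\alpha,\nu\rangle\geq 0\mbox{ for all }\alpha\in\Delta\setminus I.
\end{equation}
This number is finite. Indeed, such a reduction is determined by the top exterior power of its nilradical, a line subbundle of non-negative degree of an exterior power of $V$, and there are only finitely many of these over $k$.

\begin{proposition}\label{alt} For every $G$-bundle $E$ over $k$, we have
$$\sum_{I=\tau I}(-1)^{r(I)}n_I(E)=\left\{\begin{array}{ll}\eta(Z_G)\,\eta(H_E)\,|H_E(k)|_p&\mbox{if $E$ is polystable,}\\ 0&\mbox{otherwise.}\end{array}\right.$$
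\end{proposition}

\proof Let $\mathcal{S}$ be the set of rays in the quotient of $\cB(E)$ by the central cocharacters. This is the spherical building of $\cG_K$, in which a reduction to $P_I$ is a simplex with $r(I)$ vertices. Let $\mathcal{C}\subset\mathcal{S}$ be the subset where $\delta_E\geq 0$, and let $\mathcal{K}\subset\mathcal{C}$ be the full subcomplex on the vertices contained in $\mathcal{C}$. By (\ref{deltaformula}), the simplices of $\mathcal{K}$ are the reductions satisfying (\ref{nonneg}). So $\mathcal{K}$ is finite, and the sum in question equals $1-\chi(\mathcal{K})$.\\[1ex]
Suppose that $E$ is not polystable. There is an integral point $\lambda_0\in\cB(E)$ such that either $\delta_E(\lambda_0)>0$, or $\delta_E(\lambda_0)=0$ and $\lambda_0$ is not split; this follows from the canonical reduction if $E$ is not semistable, and from Proposition \ref{git} otherwise. By Lemma \ref{concave}, $\lambda_0$ defines a point of $\mathcal{C}$ with no antipode in $\mathcal{C}$. Every point of $\mathcal{K}$ is therefore joined to it by a unique geodesic, which stays in $\mathcal{C}$ by concavity. These geodesics lie in finitely many apartments, and they define a null-homotopy of the inclusion $\mathcal{K}\subset\mathcal{C}$.\\[1ex]
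Since $\delta_E$ is linear on cones, each point of $\mathcal{C}$ has a positive barycentric coordinate at some vertex of $\mathcal{K}$. Deleting the coordinates at the vertices outside $\mathcal{K}$ and rescaling gives a retraction $\mathcal{C}\rightarrow\mathcal{K}$. Thus $\mathcal{K}$ is non-empty and contractible, and $1-\chi(\mathcal{K})=0$.\\[1ex]
Suppose that $E$ is polystable. Then $\mathcal{K}=\mathcal{C}$ is the zero set of $\delta_E$. The bijection of Proposition \ref{git} is linear on each of the finitely many apartments of $\cB(H_E)$. It thus identifies $\mathcal{K}$ with the join of the Tits building of $H_E$ and a sphere of dimension $\rk\,Z_{H_E}-\rk\,Z_G-1$. By the Solomon--Tits theorem (see \cite{CLT}), this join has the homology of a bouquet of $|H_E(k)|_p$ spheres of dimension $\rk\,H_E-\rk\,Z_G-1$, where dimension $-1$ stands for the empty set. The formula follows.\qed

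\section{A weighted count of polystable bundles}\label{masses}

We sum Proposition \ref{alt} over all bundles of degree $d$. Sums over bundles run over isomorphism classes over $k$, and the mass of a class of bundles is the sum of the numbers $1/|\Aut(E)(k)|$.\\[1ex]
We need the Siegel mass formula in the following form. For a $\tau$-stable subset $I\subset\Delta$, $L=L_I$ and $\nu\in\pi_1(L)^\tau$, the mass of all $L$-bundles of degree $\nu$ is
\begin{equation}\label{siegel}
q^{(g-1)\dim L}\prod_{\varepsilon\in\mathcal{E}_1(L,\tau)}\frac{h(\varepsilon q^{-1})}{1-\varepsilon q^{-1}}\cdot\prod_{i\geq 2}\;\prod_{\varepsilon\in\mathcal{E}_i(L,\tau)}z(\varepsilon q^{-i}).
\end{equation}
This is the trace formula of \cite{Be1}, combined with the fact that the cohomology of each component of $\Bun_L$ is freely generated by the Atiyah--Bott classes (see \cite{HS,GL}, and \cite{FYZ} for general reductive groups).\\[1ex]
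Each $\mathcal{E}_i(L,\tau)$ is stable under inversion and has product $\pm1$, and we have $\dim L=\sum_i(2i-1)|\mathcal{E}_i(L,\tau)|$. Moreover, a torus $S$ over $k$ on whose cocharacters Frobenius acts by $w$ satisfies
\begin{equation}\label{torus}
\det(1-qw\,|\,X_*(S_{\kb}))=\eta(S)\,|S(k)|.
\end{equation}
The functional equation $h(1/qt)=(qt^2)^{-g}h(t)$ therefore turns (\ref{siegel}) into $\eta(Z_L)\,m(L,\tau)$.

\begin{proposition}\label{weighted} Summing over the polystable $G$-bundles of degree $d$, we have
$$\sum_E\frac{\eta(H_E)\,|H_E(k)|_p}{|\Aut(E)(k)|}=A(G,\tau).$$
\end{proposition}

\proof The sum of $n_I(E)/|\Aut(E)(k)|$ over all bundles of degree $d$ is the mass of the $P_I$-bundles whose degree $\nu$ lifts $d$ and satisfies (\ref{nonneg}).\\[1ex]
The $P_I$-bundles over a given $L_I$-bundle of degree $\nu$ are the torsors under a twisted form of the unipotent radical. This group scheme has a filtration by vector bundles of total rank $|\Psi_I|$ and total degree $\langle\psi_I,\nu\rangle$, where $\psi_I=\sum_{\beta\in\Psi_I}\beta$. By Riemann--Roch, the mass of the $P_I$-bundles of degree $\nu$ is
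$$q^{(g-1)|\Psi_I|-\langle\psi_I,\nu\rangle}\,\eta(Z_{L_I})\,m(L_I,\tau).$$
The kernel of $\pi_1(L_I)\rightarrow\pi_1(G)$ is free on the $\alpha^\vee$ for $\alpha\in\Delta\setminus I$. So the $\tau$-invariant lifts $\nu$ of $d$ satisfying (\ref{nonneg}) are parametrized by one integer $j_a\geq 0$ for each orbit $a$, through $\langle\varpi_\alpha,\nu\rangle=1-x_a+j_a$ for $\alpha\in a$. Since $\psi_I=\sum_{\alpha\not\in I}\langle\psi_I,\alpha^\vee\rangle\varpi_\alpha$, we obtain
$$\sum_\nu q^{-\langle\psi_I,\nu\rangle}=\prod_a\sum_{j\geq 0}q^{-c_{I,a}(1-x_a+j)}=\prod_a\frac{q^{c_{I,a}x_a}}{q^{c_{I,a}}-1}.$$
It remains to apply Proposition \ref{alt}, noting that $\eta(Z_{L_I})=(-1)^{r(I)}\eta(Z_G)$.\qed

\remark The proof shows that the exponents $\sum_ac_{I,a}x_a$ are integers. For split $G$, the expression $A(G,1)$ has the shape of the formula of \cite{LR} for the Poincar\'e series of the semistable stack. The mass of that stack is given by the analogous alternating sum with strict inequalities in (\ref{nonneg}).

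\section{Levi subgroups and the proof of Theorem \ref{main}}\label{levi}

Both $A(G,\tau)$ and $|M_G^d(k)|$ turn out to be weighted counts of pairs consisting of a polystable bundle and a maximal torus of automorphisms. Such pairs come from stable bundles under forms of Levi subgroups, and the two counts can then be compared by M\"obius inversion.

\subsection{Maximal tori of automorphisms}

\begin{lemma}\label{coarse} We have $|M_G^d(k)|=\sum_E|H_E(k)|/|\Aut(E)(k)|$, where $E$ runs over the polystable bundles of degree $d$. The stable bundles contribute $|M_G^{d,st}(k)|$.
\end{lemma}

\proof A rational point is a Frobenius invariant isomorphism class of polystable bundles over $\kb$. It contains a bundle defined over $k$: all automorphisms over $\kb$ have finite order, so an isomorphism with the Frobenius twist is a descent datum over a large enough finite field. By Lang's theorem, the $k$-forms of this bundle correspond to the Frobenius twisted conjugacy classes in the component group of its automorphism group. For each form $E$, the quotient $\Aut(E)(k)/H_E(k)$ is the corresponding twisted centralizer. By the class equation, the forms together contribute $1$.\qed

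The next identities go back to \cite{St}.

\begin{lemma}\label{tori} Let $H$ be a connected reductive group over $k$. Summing over all maximal tori of $H$ defined over $k$, we have
$$\sum_S|S(k)|=|H(k)|,\qquad\sum_S\eta(S)=\eta(H)\,|H(k)|_p.$$
\end{lemma}

\proof The classification of maximal tori by twisted conjugacy classes in the Weyl group \cite[Section 3.3]{Ca} gives
$$\sum_S\phi(S)=\frac{|H(k)|}{|W_H|}\sum_{w\in W_H\tau_H}\frac{\phi(S_w)}{|S_w(k)|}$$
for every conjugation invariant function $\phi$. This proves the first identity. For $\phi=\eta$, formula (\ref{torus}) and Molien's formula evaluate the right hand side as $|H(k)|\prod_i\prod_{\varepsilon\in\mathcal{E}_i(H,\tau_H)}(1-\varepsilon q^i)^{-1}$. Exactly $\rk\,H$ of the numbers $\varepsilon$ equal $1$, so this is $\eta(H)|H(k)|_p$ by the order formula \cite[Section 2.9]{Ca}.\qed

Let $F$ be the Frobenius of $G$. For $w\in W\tau$, use Lang's theorem to choose $u\in G(\kb)$ such that $u^{-1}F(u)$ normalizes $T$ and represents $w\tau^{-1}$. For $(L,w)\in\mathcal{L}_d$, the subgroup $L_w=uLu^{-1}$ is defined over $k$, and Frobenius acts on its root datum by $w$. Let $N(L,w)$ be the mass of the stable $L_w$-bundles of degree $d_L$. It depends only on the root datum of $L$, the coset $wW_L$ and $d_L$.

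\begin{proposition}\label{pairs} Let $\phi$ be a function on isomorphism classes of tori over $k$. Then
$$\sum_E\frac{1}{|\Aut(E)(k)|}\sum_S\phi(S)=\frac{1}{|W|}\sum_{(L,w)\in\mathcal{L}_d}\phi(Z_{L_w})\,N(L,w),$$
where $E$ runs over the polystable bundles of degree $d$, and $S$ over the maximal tori of $H_E$ defined over $k$.
\end{proposition}

\proof We first work over $\kb$. Let $E$ be polystable, and let $S\subset H_E$ be a maximal torus. Homomorphisms from a torus to $G$ are rigid up to conjugation, and $X$ is connected. Hence the action of $S$ on the fibres of $E$ is everywhere conjugate to one embedding $\iota:S\rightarrow T$. We call such an $\iota$ a marking. It reduces $E$ to the centralizer $L$ of $\iota(S)$, namely to the subbundle $E_L\subset E$ on which each $s\in S$ acts as $\iota(s)$. The markings form a single $W$-orbit, and the stabilizer of $\iota$ is $W_L$.\\[1ex]
We claim that $(E,S,\iota)\mapsto(L,E_L)$ is an equivalence from the groupoid of marked pairs to the groupoid of stable $L$-bundles of degree $d_L$, for varying admissible $L$.\\[1ex]
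Given a marked pair, $Z_L$ acts on $E_L$, so $\iota(S)=Z_L$ by maximality. By Lemma \ref{induce}, $L$ is admissible and $E_L$ is semistable of degree $d_L$. By the same lemma and Proposition \ref{git}, a zero of $\delta_{E_L}$ is a point of $\cB(H_E)$ fixed by $S$. It thus lies in the apartment of $S$, which means that it is central in $L$. Hence $E_L$ is stable.\\[1ex]
Conversely, let $E_L$ be stable of degree $d_L$. By Lemma \ref{induce}, the induced bundle $E$ is semistable, and the only zeros of $\delta_E$ fixed by $Z_L$ are the real cocharacters of $Z_L$. The integral ones are split, so $E$ is polystable by Proposition \ref{git}. The cocharacters of any torus of $H_E$ containing $Z_L$ are such zeros, so $Z_L$ is a maximal torus of $H_E$. The two constructions are mutually inverse, which proves the claim.\\[1ex]
Now let $(E,S)$ be defined over $k$. For $w\in W\tau$, call a marking $w$-equivariant if the induced map $X_*(S_{\kb})\rightarrow\Lambda$ intertwines Frobenius with $w$. Frobenius permutes the markings. So each of the $|W|/|W_L|$ markings is $w$-equivariant for exactly $|W_L|$ elements $w$, and there are $|W|$ choices of $(\iota,w)$ in total. A marking is $w$-equivariant if and only if $u\iota u^{-1}:S\rightarrow G$ is defined over $k$. By the claim, pairs over $k$ with a $w$-equivariant marking are therefore the same as stable $L_w$-bundles of degree $d_L$ over $k$, for varying $L$ with $(L,w)\in\mathcal{L}_d$, and we have $S\simeq Z_{L_w}$. Comparing masses gives the formula.\qed

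\subsection{Proof of Theorem \ref{main}}

Set $s(L,w)=\eta(Z_{L_w})N(L,w)$. We apply Proposition \ref{pairs} to $\phi(S)=|S(k)|$. By Lemmas \ref{coarse} and \ref{tori} and formula (\ref{torus}), this gives
\begin{equation}\label{first}
|M_G^d(k)|=\frac{1}{|W|}\sum_{(L,w)\in\mathcal{L}_d}\det(1-qw\,|\,\fa_L)\,s(L,w).
\end{equation}
The terms with $L=G$ come from the stable bundles, so
\begin{equation}\label{firststable}
|M_G^{d,st}(k)|=\det(1-q\tau\,|\,\fa_G)\,s(G,\tau).
\end{equation}
Next we take $\phi=\eta$. By Proposition \ref{weighted} and Lemma \ref{tori}, we get $A(G,\tau)=|W|^{-1}\sum_{\mathcal{L}_d}s(L,w)$.\\[1ex]
This holds for every connected reductive group over $k$. For $(L',w)\in\mathcal{L}_d$, we apply it to the group $L'_\sigma$ and the degree $d_{L'}$, with $\sigma\in wW_{L'}$ as in Definition \ref{defs}. A Levi subgroup $L\subset L'$ is admissible for $(L',d_{L'})$ if and only if it is admissible for $(G,d)$. Hence
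$$A(L',w)=\frac{1}{|W_{L'}|}\sum_{v\in wW_{L'}}\;\sum_{L\subset L',\;(L,v)\in\mathcal{L}_d}s(L,v).$$
Let $\kappa(L',w)$ be any function which depends on $w$ only through $wW_{L'}$. Every Levi subgroup containing an admissible one is admissible, so the last identity implies
\begin{equation}\label{second}
\sum_{(L',w)\in\mathcal{L}_d}\kappa(L',w)A(L',w)=\sum_{(L,v)\in\mathcal{L}_d}s(L,v)\sum_{L'\supset L,\;vL'=L'}\kappa(L',v).
\end{equation}
For $\kappa=f$, the inner sum equals $\det(1-qv\,|\,\fa_L)$ by M\"obius inversion. Comparison with (\ref{first}) proves the first formula of the theorem. For $\kappa(L',w)=\mu_w(L',G)$, the inner sum is $1$ if $L=G$ and $0$ otherwise. The right hand side of (\ref{second}) is then $|W|\,s(G,\tau)$, and (\ref{firststable}) proves the second formula.\qed

\subsection{Proof of Corollary \ref{hodge}}

Choose a model of the curve over a finitely generated subring $R\subset{\bf C}$, and take the split form of $G$. The semistable bundles of degree $d$ form a stack of finite type over $R$ \cite{Be1}, which we write as $[Y/\Gamma]$ with $\Gamma={\rm GL}_N$. After enlarging $R$, the complex moduli space has a model $M$, with an affine invariant morphism $Y\rightarrow M$. Rings of invariants over $R$ are finitely generated \cite{Ses}, so this morphism becomes an adequate quotient after localizing $R$. Adequate quotients commute with base change up to universal homeomorphism \cite{Al}. The fibres of $M$ over finite fields are therefore counted by Theorem \ref{main}. The stable locus is constructible, so the same holds for a model of it after a further localization.\\[1ex]
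For fixed $g$, $G$ and $d$, the formulas of Theorem \ref{main} are polynomials over ${\bf Q}(q)$ in the coefficients of
$$h(t)=(1-t)(1-qt)\sum_{j\geq 0}|X^{(j)}(k)|\,t^j,$$
where $X^{(j)}$ is the $j$-th symmetric power. After clearing denominators, each formula states that two classes in the Grothendieck ring of $R$-schemes have the same number of points in all fibres over finite fields. By \cite{Ka}, such classes have the same Hodge--Deligne polynomial. The corollary follows from $e({\bf A}^1)=uv$ and Macdonald's formula
$$\sum_{j\geq 0}e(X^{(j)})t^j=\frac{(1-ut)^g(1-vt)^g}{(1-t)(1-uvt)}.$$\qed

\section{Examples}\label{examples}

\subsection{Isogenies and Euler characteristics}

\begin{corollary} Let $d^{\ad}$ be the image of $d$ in $\pi_1(G^{\ad})$. Then
$$|M_G^d(k)|=|M_{G^{\ad}}^{d^{\ad}}(k)|\cdot\prod_{\varepsilon\in\mathcal{E}_1(G,\tau)}h(\varepsilon).$$
In particular, the number of points is unchanged by central isogenies.
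\end{corollary}

\proof For $I\subset\Delta$, the subgroup $L_I$ is admissible if and only if $\langle\varpi_\alpha,d\rangle\in{\bf Z}$ for all $\alpha\not\in I$. Thus $\mathcal{L}_d$ depends only on $d^{\ad}$, and so do the numbers $x_a$. Passing from $G^{\ad}$ to $G$ multiplies each $A(L,w)$ by $\prod_\varepsilon y(\varepsilon)$ and each $f(L,w)$ by $\prod_\varepsilon(1-q\varepsilon)$.\qed

\begin{corollary} Let $G$ be a complex semisimple group, and let $g\geq 2$. The Euler characteristic of $M_G^d$ vanishes for $d\not=0$, and
$$\chi(M_G^0)=\frac{1}{|W|}\sum_{w\in W}\det(1-w\,|\,\fa)^{2g-1}\sum_{wL=L}\mu_w(T,L)\det(1-w\,|\,\fa_L).$$
\end{corollary}

\proof Set $u=v$ in Corollary \ref{hodge}, and consider the summand of $A(L,w)$ indexed by $I$ near $u=1$. Each eigenvalue $1$ in $\mathcal{E}_i(L_I,\sigma)$ contributes a zero of order $2g-1$ if $i=1$, and of order $2g-2$ if $i\geq 2$. The other eigenvalues contribute regular factors. Each orbit $a$ contributes a simple pole, and the number of orbits is at most the multiplicity of $1$ in $\mathcal{E}_1(L_I,\sigma)$. So the summand vanishes at $u=1$ as soon as the eigenvalue $1$ occurs.\\[1ex]
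It occurs in degree $2$ if $I\not=\emptyset$, because of the invariant $\sum_{\beta\in\Phi_{L_I}}\beta^2$, and in degree $1$ if $I\not=\Delta_L$. Only $L=T$ remains, which is admissible precisely for $d=0$, and $A(T,w)$ specializes to $\det(1-w\,|\,\fa)^{2g-1}$.\qed

For ${\rm SL}_n$, only the $n$-cycles contribute. The Levi subgroups fixed by an $n$-cycle correspond to the divisors $j$ of $n$, with $\det(1-w\,|\,\fa_L)=j$. We find $\chi(M^0_{{\rm SL}_n})=\varphi(n)n^{2g-2}$, where $\varphi$ is Euler's function. In rank two, only the non-trivial rotations contribute, and we find
$$\chi(M^0_{{\rm Sp}_4})=2^{2g-3}-2^{4g-5},\qquad\chi(M^0_{G_2})=3^{2g-2}-4^{2g-2}.$$

\subsection{Groups of rank one and two}

For $G={\rm SL}_2$, we have $f(T,\pm1)=\mp q$, and $A(G,1)$ equals
$$A_1=z(q)-\frac{q^{g+1}y(1)}{1-q^2}.$$
Thus $|M_G^0(k)|=A_1-\frac{q}{2}(y(1)-y(-1))$. For $g=0,1,2$, this simplifies to $1$, $1+q$ and $1+q+q^2+q^3$, in agreement with the classical descriptions of the moduli space as a point, ${\bf P}^1$ and ${\bf P}^3$.\\[1ex]
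Now let $G$ be ${\rm Sp}_4$ or $G_2$, and set $(n,c)=(4,4)$ or $(6,5)$, respectively. The Weyl group is dihedral of order $2n$, and $A(G,1)$ equals
\begin{eqnarray*}
A_2&=&z(q)z(q^{n-1})-q^{(g-1)(n-1)}y(1)z(q)\left(\frac{q^3}{1-q^3}+\frac{q^c}{1-q^c}\right)\\
&&+\frac{q^{(g-1)n+4}y(1)^2}{(1-q^2)^2}.
\end{eqnarray*}
There are $n$ Levi subgroups $L$ of semisimple rank one. If $w$ acts on $\fa_L$ by $\varepsilon=\pm1$, then $A(L,w)=y(\varepsilon)A_1$ and $f(L,w)=-\varepsilon q$. The value $f(T,w)$ is $-q^2$ for a reflection, $q^2\pm(n-2)q$ for $w=\pm1$, and $q^2-(\zeta+\zeta^{-1})q$ for any other rotation, with eigenvalues $\zeta^{\pm1}$. Theorem \ref{main} becomes
\begin{eqnarray*}
|M_G^0(k)|&=&A_2-q\,(y(1)-y(-1))A_1+\frac{q}{2}(y(1)^2-y(-1)^2)-\frac{q^2}{2}y(1)y(-1)\\
&&+\frac{1}{2n}\sum_{\zeta^n=1}(q^2-(\zeta+\zeta^{-1})q)\,y(\zeta)y(\zeta^{-1}).
\end{eqnarray*}
For $g=0$ this equals $1$. For an elliptic curve over ${\bf F}_2$ with $h(t)=1+2t^2$, it equals $7$ for both groups. This is the number of points of a weighted projective plane over ${\bf F}_2$, as one expects in genus one.

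\end{document}
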